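# Two-dimensional symbiotic solitons in a quasi-one-dimensional optical lattice: exact thresholds and stability at arbitrary imbalance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two self-repulsive Bose gases can trap each other through inter-species attraction and form a symbiotic soliton (SS). We prove that a quasi-one-dimensional optical lattice (OL) of any nonzero depth stabilizes two-dimensional SSs with arbitrary atom numbers $N_1,N_2$, even if it acts on one species only. Ground states exist and form an orbitally stable set when the attraction $g$ lies in a nonempty window $g_-<g<g_+$. There are none for $g<g_-$ or $g\ge g_+$. The upper edge is the collapse threshold and does not depend on the lattice. We find the exact leading-order width of the window in shallow lattices and its limit in deep ones. The window stays open as $N_2\to\infty$. All excess atoms remain bound, with a binding energy $\exp[-(c+o(1))N_2]$ whose rate $c$ is given explicitly by the Bloch function at the band edge.

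## I. Introduction

A mixture of Bose-Einstein condensates can be self-trapped although neither component alone is. Such symbiotic solitons, held together by cross-attraction against self-repulsion, are stable in one dimension [1,2]. In two dimensions the kinetic and interaction energies scale in the same way, so free SSs are destroyed by collapse or spreading.

A periodic potential breaks this scale invariance. Ma et al. [3] found stable SSs in a square OL. Al-Marzoug, Baizakov and Bahlouli [4], extending the scalar setting of Ref. [5], found that a quasi-1D OL suffices and leaves the solitons mobile along its channels. Both works rest on a Gaussian ansatz and on simulations. The stability analysis of Ref. [4] uses the Vakhitov-Kolokolov criterion for equal atom numbers.

Rigorous results cover neighboring problems. Lin and Wei [6] constructed least-energy SSs with prescribed frequencies. For one attractive component in a periodic or bounded potential, ground states near collapse were obtained in Refs. [7,8], and Ilan and Weinstein [9] found the soliton norm at the band edge. With two prescribed norms and critical self-attraction, trapped mixtures were treated in Ref. [10], and free mixtures with subcritical coupling in Ref. [11]. To our knowledge, no existence or stability theorem covers SSs with prescribed atom numbers in a lattice. The difficulty is that the cloud may split, and that self-repulsion may expel the excess atoms of one species.

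Our aim is to exclude both possibilities, and so to establish the stabilization found in Ref. [4] without an ansatz and for all atom numbers. We also derive quantitative laws for shallow lattices and for large imbalance.

We work within concentration-compactness [12,13]. Excluding a zero multiplier by a Liouville-type theorem is an idea taken from Refs. [11,14]. The theorem needed here must allow for self-repulsion and for the lattice, and we prove it in a quantitative form. Splitting is excluded by comparing with the pointwise maximum and minimum of two states, a device familiar from Moser's theory of minimal solutions [15].

Section II introduces the model and proves existence and stability. Section III estimates the thresholds. Section IV treats strongly imbalanced mixtures, and Sec. V summarizes the results.

## II. Two-dimensional symbiotic solitons and exact variational approach

The mixture obeys the coupled Gross-Pitaevskii equations

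$$
i\partial_t\psi_i+\Delta\psi_i-V_i(y)\psi_i-a_i|\psi_i|^2\psi_i+g|\psi_j|^2\psi_i=0,\qquad i,j=1,2,\quad i\ne j, \tag{1}
$$

with $a_1,a_2,g>0$. The potentials are smooth and have a common period. We assume:

**(H)** Both $V_i$ attain their minimum at $y=0$, and at least one is not constant.

The SS model of Ref. [4] is $a_i=1$, $V_1=V_2=V_0\cos ky$, with $V_0<0$. The case $V_1=0$ is also allowed. We write $\|\cdot\|$ for the $L^2(\mathbb R^2)$ norm and $\langle\cdot\rangle$ for the average over a period in $y$.

Let $\Lambda_i$ be the bottom of the spectrum of $-\partial_y^2+V_i$. Let $w_i>0$ be the corresponding periodic Bloch function, with $\langle w_i^2\rangle=1$. Put

$$
W_i=V_i-\Lambda_i,\qquad A_i=\langle w_i^{-2}\rangle^{-1},\qquad \gamma_i=\langle w_i^4\rangle,\qquad \zeta_i=\sqrt{A_i}/\gamma_i\le1. \tag{2}
$$

Here $A_i$ is the inverse effective mass and $\zeta_i$ is the band-edge constant of Ref. [9]. Since $\langle W_iw_i\rangle=0$, we have $W_i(0)<0$ if $V_i$ is not constant, and $W_i\equiv0$ otherwise.

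For a pair $u=(u_1,u_2)$ write $u_i=w_if_i$. The energy measured from the band edges is $E=R-gD$, where

$$
R=\sum_i\Big(T_i+\frac{a_i}2\int|u_i|^4\Big),\qquad D=\int|u_1u_2|^2,\qquad T_i=\int w_i^2|\nabla f_i|^2. \tag{3}
$$

For $u_i\in H^1$, integration by parts gives $T_i=\int(|\nabla u_i|^2+W_i|u_i|^2)$. We denote by $R_0$ the functional $R$ without a lattice. The dilation $u^\lambda(\mathbf r)=\lambda u(\lambda\mathbf r)$ preserves norms and multiplies $R_0$ and $D$ by $\lambda^2$.

A *ground state* minimizes $E$ among pairs with $\|u_i\|^2=N_i$. It is convenient to use the larger class $B(N)$ of pairs with finite $R$ and $\|u_i\|^2\le N_i$. Here $N_1$ is finite, but we allow $N_2=\infty$ for use in Sec. IV. Define

$$
e(N)=\inf_{B(N)}E,\qquad g_-(N)=\inf_{B(N)}\frac RD,\qquad g_+(N)=\inf_{B(N)}\frac{R_0}D, \tag{4}
$$

where the class in the last infimum is that of free space. Thus $e(N)<0$ exactly when $g>g_-$. We use three elementary facts.

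*Subadditivity.* Compactly supported pairs are dense in $B(N)$ and can be moved apart along $x$. Hence $e\le0$, $e$ is nonincreasing in each argument, and

$$
e(M+M')\le e(M)+e(M'). \tag{5}
$$

Missing atoms can be placed in a distant wide cloud at arbitrarily small cost. So, for finite $N$, $e(N)$ is also the infimum at exactly prescribed norms.

*Small clouds have positive energy.* Let $Q$ be the Townes profile, the positive radial decaying solution of $\Delta Q-Q+Q^3=0$. Put $N_T=\|Q\|^2\approx11.70$. The sharp Gagliardo-Nirenberg inequality [16] reads

$$
\int|f|^4\le\frac2{N_T}\|f\|^2\|\nabla f\|^2. \tag{6}
$$

Equality holds only for multiples of dilated and translated copies of $Q$, and $\|\nabla Q\|^2=N_T$, $\int Q^4=2N_T$. Applied to $f_1$, inequality (6) gives $\int|u_1|^4\le C\|u_1\|^2T_1$. Young's inequality then yields $g_->\sqrt{a_1a_2}$ and

$$
E\ge T_1-\frac{g^2}{2a_2}\int|u_1|^4>0\qquad\text{if }u_1\neq0\text{ and }\|u_1\|\text{ is small}. \tag{7}
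$$

*Form of minimizers.* A nonzero minimizer on $B(N)$ has $E\le0$, so both of its components are nonzero. The pair of moduli is also a minimizer and solves

$$
-\Delta u_i+W_iu_i+a_iu_i^3+\omega_iu_i=gu_j^2u_i. \tag{8}
$$

Here $\omega_i\ge0$, and $\omega_i=0$ if $\|u_i\|^2<N_i$ or $N_i=\infty$. The chemical potential is $\mu_i=\Lambda_i-\omega_i$.

By elliptic regularity and the strong maximum principle [17], the moduli are smooth, positive and vanish at infinity. Equality in $|\nabla|f_i||\le|\nabla f_i|$ then forces constant phases, so we may take $u_i>0$. If $\omega_i>0$, then $f_i$ decays exponentially. Indeed, $e^{-cr}$ with small $c$ is a supersolution outside a disc beyond which $gu_j^2\le\omega_i/2$.

### A. Binding of the components

This subsection does not use (H), so it also applies in free space.

Consider one component and drop its index. Introduce $z=(x,s)$ with $s=A^{-1/2}\int_0^yw^2$. Equation (8) becomes

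$$
-f_{xx}-(mf_s)_s+aw^2f^3+\omega f=hf,\qquad m=w^4/A, \tag{9}
$$

where $h=gu_j^2\ge0$. The averages over $s$ of $1/m$ and $w^2$ are $1$ and $\gamma$. With $|\nabla f|_m^2=f_x^2+mf_s^2$, we have

$$
\|u\|^2=\sqrt A\int f^2\,dz,\qquad T=\sqrt A\int|\nabla f|_m^2\,dz.
$$

**Lemma 1.** *Let $u=wf\in H^1$ be a positive solution of (9) with $\omega\ge0$, and let $\mathcal N=\|u\|^2$. Let $\bar\varphi(\rho)$ be the mean of $\varphi=\ln f$ on the circle $|z|=\rho$. If $\ell\ge2$, $\omega\ell^2\le1$ and $0<\delta<1$, then*

$$
\Big[\ln\ell+\bar\varphi(1)-\tfrac12\ln(C\mathcal N)\Big]_+^2\le\frac{\ln\ell+C}{2\pi(1-\delta)}\Big[\frac{a\mathcal N}\zeta+C\sqrt{\mathcal NT}+\frac C\delta\Big], \tag{10}
$$

*where $C$ depends only on $a$ and the lattice. In particular, $\omega>0$.*

*Proof.* Take a cutoff $\chi$ equal to $1$ for $|z|\le\ell$ and to $0$ for $|z|\ge2\ell$, with $|\nabla\chi|\le C/\ell$. Multiply (9) by $\chi^2/f$, integrate, and discard $h\ge0$. Young's inequality gives

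$$
(1-\delta)\int\chi^2|\nabla\varphi|_m^2\le\frac1\delta\int|\nabla\chi|_m^2+\int\chi^2(\omega+aw^2f^2)\le\frac C\delta+a\int w^2f^2 .
$$

The function $w^2-\gamma$ has a bounded primitive in $s$. Integrating by parts, the last term is at most $a\mathcal N/\zeta+C\sqrt{\mathcal NT}$.

For $1\le\rho\le\ell$, the Cauchy-Schwarz inequality on the annulus $1<|z|<\rho$ gives

$$
4\pi^2[\bar\varphi(1)-\bar\varphi(\rho)]^2=\Big(\int\frac{z\cdot\nabla\varphi}{|z|^2}\Big)^2\le\int|\nabla\varphi|_m^2\int\frac{x^2+s^2/m}{|z|^4}.
$$

The last integral is $2\pi\ln\rho+O(1)$, because $1/m-1$ also has a bounded primitive.

Finally, Jensen's inequality gives $2\pi\int_{\ell/2}^\ell e^{2\bar\varphi}\rho\,d\rho\le\mathcal N/\sqrt A$. Hence $\bar\varphi(\rho)\le\frac12\ln(C\mathcal N)-\ln\ell$ for some $\rho\in[\ell/2,\ell]$. These three estimates give (10). If $\omega=0$, then (10) holds for all large $\ell$, which is impossible. ∎

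Thus a component of finite norm always gains energy by accepting more atoms. Next we show that two clouds gain energy by merging.

**Lemma 2.** *If $e(M)$ and $e(\tilde M)$ are attained by nonzero pairs, then $e(M+\tilde M)<e(M)+e(\tilde M)$.*

*Proof.* Let $u,\tilde u$ be positive minimizers, with $\tilde u$ shifted a distance $d$ along $x$. Put

$$
u_i^+=\max(u_i,\tilde u_i),\qquad u_i^-=\min(u_i,\tilde u_i).
$$

Then $R(u^+)+R(u^-)=R(u)+R(\tilde u)$. Pointwise,

$$
(u_1^+u_2^+)^2+(u_1^-u_2^-)^2\ge(u_1u_2)^2+(\tilde u_1\tilde u_2)^2 .
$$

Therefore $E(u^+)+E(u^-)\le e(M)+e(\tilde M)$, and $u^+\in B(M+\tilde M)$.

The function $u_1^-$ is positive, and $\|u_1^-\|\to0$ as $d\to\infty$ by dominated convergence. For large $d$, inequality (7) gives $E(u^-)>0$, which proves the claim. ∎

**Lemma 3.** *Let $e(N)>-\infty$. Suppose that $u^{(n)}\in B(N)$, $E(u^{(n)})\to e(N)$, $R(u^{(n)})$ is bounded, and $\liminf D(u^{(n)})>0$. After lattice translations, a subsequence converges to a minimizer $u$ with $\|u_i\|^2=N_i$. The components converge in $L^4$, the $\nabla f_i$ converge in $L^2$, and components with finite $N_i$ converge in $H^1$.*

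*Proof.* The sequence $u_1^{(n)}$ is bounded in $H^1$ and stays away from zero in $L^4$. By Lions' lemma [12], after translations along $x$ and by periods along $y$, a subsequence converges weakly and almost everywhere to some $u$ with $u_1\ne0$.

Put $M_i=\|u_i\|^2$ and $M_i'=N_i-M_i$. If $N_2=\infty$, put instead $M_2=M_2'=\infty$. For $v^{(n)}=u^{(n)}-u$, weak convergence and the Brezis-Lieb lemma [18] give

$$
E(u^{(n)})=E(u)+E(v^{(n)})+o(1),\qquad \limsup\|v_i^{(n)}\|^2\le M_i'.
$$

We have $\liminf E(v^{(n)})\ge e(M')$. If both $M_i'$ are positive, this follows by multiplying $v^{(n)}$ by factors tending to $1$. Otherwise $D(v^{(n)})\to0$ and $e(M')=0$.

Comparison with (5) now shows that

$$
E(u)=e(M),\qquad E(v^{(n)})\to e(M'),\qquad e(N)=e(M)+e(M').
$$

Suppose that $e(M')<0$. Then $D(v^{(n)})$ stays away from zero, and the same argument applies to $v^{(n)}$. It gives a nonzero minimizer for some $\tilde M$, with $M'=\tilde M+M''$ and $e(M')=e(\tilde M)+e(M'')$. By (5) and Lemma 2,

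$$
e(N)\le e(M+\tilde M)+e(M'')<e(M)+e(\tilde M)+e(M'')=e(N),
$$

a contradiction.

Hence $e(M')=0$, and $u$ minimizes $E$ on $B(N)$. If $\|u_i\|^2<N_i$, then $\omega_i=0$, contrary to Lemma 1. So $\|u_i\|^2=N_i$, and components with finite $N_i$ converge in $L^2$.

In particular $u_1^{(n)}\to u_1$ in $L^4$, so $D$ converges. Then $R$ converges too. Each term of $R$ is weakly lower semicontinuous, so each converges separately, and the convergence is strong. ∎

Apply Lemma 3 in free space with $g=g_+$, to a minimizing sequence for $R_0/D$ dilated to $D=1$. It shows that $g_+(N)$ is attained by a positive pair $U$ with $\|U_i\|^2=N_i$. We denote the set of all such pairs by $\mathcal U(N)$. They are the two-component Townes solitons, and they exist for every ratio $N_2/N_1$.

### B. Existence and stability

Let $G$ be the set of ground states. We call it *orbitally stable* if, for every $\epsilon>0$, all solutions starting sufficiently close to $G$ in $H^1$ exist globally and remain within distance $\epsilon$ of $G$.

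Equation (1) is locally well posed in $H^1$. It conserves the energy and both norms, and a solution continues as long as its $H^1$ norm is bounded [19].

**Theorem 1.** *Assume (H), and let $0<N_1,N_2<\infty$.*

1. *The thresholds satisfy $\sqrt{a_1a_2}<g_-<g_+<\infty$.*
2. *For $g_-<g<g_+$, the set $G$ is nonempty and orbitally stable. Both components of each ground state are exponentially localized and positive up to constant phases, and $\mu_i<\Lambda_i$.*
3. *For $g<g_-$ and for $g\ge g_+$, there is no ground state.*
4. *For $g<g_+$, every $H^1$ solution with these atom numbers is global and bounded in $H^1$. For $g>g_+$, some collapse in finite time.*

*Proof of 1–3.* Take $U\in\mathcal U(N)$. At $g=g_+$, as $\lambda\to\infty$,

$$
E(U^\lambda)=\sum_i\int W_i\,(U_i^\lambda)^2\longrightarrow\sum_iN_iW_i(0)<0. \tag{11}
$$

Hence $g_-<g_+$. The lower bound on $g_-$ was noted above.

For $g\le g_+$ and $u\in B(N)$,

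$$
E(u)\ge(1-g/g_+)R_0(u)+\sum_iN_iW_i(0). \tag{12}
$$

If $g_-<g<g_+$, minimizing sequences are therefore bounded, and $\liminf D\ge-e(N)/g>0$. Lemma 3 gives existence. Lemma 1 gives $\omega_i>0$, and hence exponential decay.

Stability follows by the argument of Ref. [13]. Rescaling amplitudes shows that $g_+(\theta N)\ge g_+(N)/\theta$ for $\theta\ge1$. So (12) also bounds solutions whose norms are close to $N$, and these are global.

Suppose that initial data approach $G$, while the solutions at some times $t_n$ stay a fixed distance from $G$. By the conservation laws, their values at $t_n$, normalized to $N$, form a minimizing sequence. By Lemma 3, a translated subsequence converges to a ground state. This is a contradiction, since $G$ is invariant under these translations.

For $g<g_-$, every nonzero pair has $E>0=e(N)$, so there is no ground state. For $g>g_+$, we have $E(U^\lambda)\to-\infty$. For $g=g_+$, (11) and (12) give $e(N)=\sum_iN_iW_i(0)$. A minimizer would be positive everywhere, and (H) would then make (12) strict. ∎

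### C. Motion, collisions and collapse

*Proof of 4.* The first statement follows from (12). For the second, take the initial data $U^\lambda$ and put $I(t)=\sum_i\int r^2|\psi_i|^2$. The virial identity [19] gives

$$
I''=8(R_0-gD)-4\sum_i\int yV_i'|\psi_i|^2\le8E+C+C\sqrt I .
$$

We have $I'(0)=0$. As $\lambda\to\infty$, $I(0)\to0$ and $E\to-\infty$. For large $\lambda$, therefore, $I''\le-1$ as long as $I\le1$. A global solution would reach negative $I$, which is impossible. ∎

The boost $\psi_i\to e^{i(cx/2-c^2t/4)}\psi_i(x-ct,y,t)$ maps solutions to solutions. Theorem 1 thus gives stable families of SSs moving along the channels at any velocity $c$. Part 4 also shows that no collision can end in collapse if $g$ is below the value of $g_+$ for the total atom numbers.

## III. Symbiotic solitons in deep and shallow optical lattices

We now estimate the two edges of the window. Put $b_i=a_i+N_T/N_i$.

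**Theorem 2.** *Assume (H), and let $N_1,N_2$ be finite.*

*(a) The collapse threshold satisfies*

$$
\sqrt{b_1b_2}\le g_+\le\frac{b_1N_1^2+b_2N_2^2}{2N_1N_2}. \tag{13}
$$

*The bounds coincide when $b_1N_1^2=b_2N_2^2$.*

*(b) If $V_1=V_2$, then $g_-(N)\le g_+(N/\zeta)$. For the cosine lattice, $g_-\to\sqrt{a_1a_2}$ as its depth tends to infinity.*

*(c) If $V_i=\varepsilon P_i(y)$ with $\langle P_i\rangle=0$, then as $\varepsilon\to0^+$,*

$$
g_+-g_-=\kappa\varepsilon+o(\varepsilon),\qquad \kappa=\sup_{U\in\mathcal U(N)}\frac{-\sum_i\int P_iU_i^2}{D(U)}\in(0,\infty). \tag{14}
$$

Part (a) is the self-repulsive counterpart of bounds in Ref. [10]. The scalar counterpart of $g_+(N/\zeta)$ is the band-edge norm of Ref. [9].

*Proof.* (a) By (6),

$$
R_0\ge\frac12\sum_ib_i\int|u_i|^4\ge\sqrt{b_1b_2}\,D.
$$

The trial pair $u_i=(N_i/N_T)^{1/2}Q$ gives the upper bound.

(b) Take a smooth compactly supported pair $F$ with $\|F_i\|^2<N_i/\zeta$. Put

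$$
f_i=\lambda\gamma^{-1/2}F_i\big(\lambda x,\lambda Y/\sqrt A\big),\qquad Y=A\int_0^yw^{-2}.
$$

The difference $Y-y$ is periodic. As $\lambda\to0$, periodic coefficients can be replaced by their averages, which gives

$$
\|u_i\|^2\to\zeta\|F_i\|^2,\qquad \lambda^{-2}R(u)\to\zeta R_0(F),\qquad \lambda^{-2}D(u)\to\zeta D(F).
$$

Hence $g_-(N)\le g_+(N/\zeta)$.

In a deep cosine lattice, $\langle Vw^2\rangle\le\Lambda=-|V_0|(1-o(1))$. So $w^2$ concentrates at the minima, and $\zeta\le1/\gamma\to0$. Choose $M\le N/\zeta$ with $a_1M_1^2=a_2M_2^2$ and $M_i\to\infty$. Then (13) gives $g_-\le g_+(M)\le\sqrt{a_1a_2}+o(1)$.

(c) Perturbation theory for the simple lowest periodic eigenvalue gives $\Lambda_i=O(\varepsilon^2)$ and

$$
w_i^2=1+\varepsilon\eta_i+O(\varepsilon^2),
$$

uniformly in $y$, where $\eta_i$ is periodic and $\eta_i''=2P_i$. Using $U\in\mathcal U(N)$ as a trial pair yields $\liminf(g_+-g_-)/\varepsilon\ge\kappa$. Narrow solitons show that $\kappa>0$, as in (11).

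For the converse, Eq. (8) for $U\in\mathcal U(N)$ gives

$$
p_i:=|\nabla U_i|^2+a_iU_i^4+\omega_iU_i^2-g_+U_1^2U_2^2=\tfrac12\Delta(U_i^2).
$$

Therefore

$$
\int\eta_ip_i=\int P_iU_i^2. \tag{15}
$$

Since $R_0(U)=g_+D(U)$ and $\omega_iN_i\le g_+D(U)$, we have $\int|p_i|\le CD(U)$. So $\kappa$ is finite.

Choose a nonnegative $u\in B(N)$ with $R/D\le g_-+\varepsilon^2$. Then $R_0(f)/D(f)\le g_++O(\varepsilon)$ and $\|f_i\|^2\le N_i+O(\varepsilon)$. Apply Lemma 3 after dilating $f$ to $D=1$. It provides $U=U_\varepsilon\in\mathcal U(N)$ with

$$
\|f-U\|^2+D(f)^{-1}\|\nabla(f-U)\|^2\to0 .
$$

As the $\eta_i$ are bounded, we may replace $f$ by $U$ in first-order terms at a cost $o(\varepsilon)D(f)$, whatever the size and position of the soliton.

For a sufficiently large constant $K$, the pair with components

$$
\Big(1+\frac\varepsilon{2N_i}\int\eta_if_i^2-K\varepsilon^2\Big)f_i
$$

has squared norms at most $N_i$. So $R_0-g_+D\ge0$ on it. At $U$, the derivative of $R_0-g_+D$ with respect to the $i$th amplitude factor is $-2\omega_iN_i$. Thus

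$$
R_0(f)-g_+D(f)\ge\varepsilon\sum_i\omega_i\int\eta_iU_i^2-o(\varepsilon)D(f).
$$

Expanding the weights $w_i$ in (3), and using this bound and (15), we obtain

$$
R(u)-g_+D(u)\ge\varepsilon\sum_i\int\eta_ip_i-o(\varepsilon)D(f)\ge-[\kappa\varepsilon+o(\varepsilon)]D(u).
$$

This proves (14). ∎

Consider the symmetric case of Ref. [4], with $a_i=1$ and $N_1=N_2=N_0$. Theorem 2 gives $g_+=1+N_T/N_0$, and stable SSs exist whenever

$$
\zeta N_T<(g-1)N_0<N_T .
$$

A Gaussian profile would give $4\pi\approx12.57$ in place of $N_T$.

The equality cases in the proof of (a) show that $\mathcal U(N)$ now consists of equal Townes profiles. For a shallow cosine lattice, (14) becomes

$$
g_+-g_-=\frac{|V_0|}{N_0k^2}\max_{q>0}\,q^2\Big|\int Q^2\cos(qy)\,dx\,dy\Big|+o(V_0). \tag{16}
$$

The example simulated in Ref. [4] has $V=-\cos y$, $N_0=10$ and $g=1.7$. It can be checked by hand to lie in the window. First, $g_+\approx2.17>g$. Next, the positive function $\phi=1+0.72\cos y+0.08\cos2y$ satisfies

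$$
(-\partial_y^2-\cos y+0.44)\phi=0.08-0.0032\cos y-0.0048\cos2y-0.04\cos3y>0 .
$$

Multiplying by $w$ and averaging gives $\Lambda>-0.44$. Equal trial functions proportional to $\exp(-x^2/8-y^2/2.88)$ then have

$$
\frac E{2N_0}=\frac18+\frac1{2.88}-e^{-0.36}-\frac7{9.6\pi}-\Lambda<-0.457+0.44<0 .
$$

Hence $g>g_-$.

Part (b) also has a consequence for collisions. For any fixed number $n$ of solitons, a sufficiently deep cosine lattice has $g_-(N)<g_+(nN)$. For $g$ between these values the SSs are stable, and no configuration with the atom numbers of $n$ of them can collapse.

## IV. Symbiotic solitons in imbalanced Bose-gas mixtures

We now fix $N_1$ and let $N_2\to\infty$. By density of compactly supported pairs, $g_\pm(N)$ and $e(N)$ decrease to their values at $N_2=\infty$. Write $g_\pm^\infty=g_\pm(N_1,\infty)$.

We first need an upper bound for the tail of the larger component. Its model is the singular solution $1/r$ of $\Delta F=F^3$ [20].

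**Lemma 4.** *Let $f_n>0$ solve (9), with $\omega_n\ge0$ and $0\le h_n\le Ce^{-c|z|}$. For large $|z|$, uniformly in $n$,*

$$
f_n(z)^2\le\frac C{|z|^2(1+\omega_n|z|^2)}. \tag{17}
$$

*Moreover,*

$$
\Gamma:=\limsup_{|z|\to\infty}\,\sup_n|z|f_n(z)\le(a\gamma)^{-1/2}. \tag{18}
$$

*Proof.* Let $|z_0|=\rho$ be large. Take a cutoff $\chi$ supported in the disc of radius $\rho/2$ about $z_0$ and equal to $1$ on the concentric disc of radius $\rho/4$. Multiplying (9) by $\chi^4f_n$ and using Young's inequality gives

$$
\int\chi^4(f_n^4+\omega_nf_n^2)\le C\int(|\nabla\chi|^4+h_n^2\chi^4)\le C\rho^{-2}.
$$

Thus $F(z)=\rho f_n(\rho z)$ satisfies $\int F^2\le C/(1+\omega_n\rho^2)$ on the disc of radius $1/4$ about $z_0/\rho$. It is a subsolution of a uniformly elliptic equation with the bounded potential $\rho^2h_n$. The local boundedness estimate for subsolutions [17] gives (17).

Suppose that $\Gamma>0$. Choose $n_k$ and $z_k$ with $\rho_k=|z_k|\to\infty$ and $\rho_kf_{n_k}(z_k)\to\Gamma$. By (17), $\omega_{n_k}\rho_k^2$ is bounded, so we may assume that it tends to some $\Omega\ge0$.

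The functions $F_k(z)=\rho_kf_{n_k}(\rho_kz)$ are locally bounded away from $z=0$. By the energy estimate and the De Giorgi-Nash estimate [17], a subsequence converges there, locally uniformly and weakly in $H^1_{\rm loc}$, to some $F$.

We use the homogenization theorem for layered media [21]. If $F_k\rightharpoonup F$ in $H^1_{\rm loc}$ and $\partial_x^2F_k+\partial_s[m(\rho_ks)\partial_sF_k]$ converges weakly in $L^2_{\rm loc}$, the limit is $F_{xx}+m_*F_{ss}$, where $m_*$ is the harmonic mean of $m$. Here $m_*=1$, so

$$
\Delta F=a\gamma F^3+\Omega F\qquad(z\ne0).
$$

By construction, $F\le\Gamma/|z|$, with equality at a point of the unit circle. At that point $\Delta F\le\Delta(\Gamma/|z|)=\Gamma$. Hence $a\gamma\Gamma^3\le\Gamma$. ∎

**Theorem 3.** *Assume (H). Then $g_-^\infty<g_+^\infty$. For every $g$ between these values, orbitally stable ground states exist for all sufficiently large $N_2$. For any choice of such ground states,*

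$$
\lim_{N_2\to\infty}\frac{\ln(\Lambda_2-\mu_2)}{N_2}=-\frac{a_2}{\pi\zeta_2}=-\frac{a_2}\pi\,\langle w_2^4\rangle\,\langle w_2^{-2}\rangle^{1/2}. \tag{19}
$$

*Proof. Step 1: the limiting window is open.* Take $U\in\mathcal U(N_1,\infty)$ and $g=g_+^\infty$. Lemma 3 gives $U_2\notin L^2$, and $\omega_2=0$. Lemma 1 gives $\omega_1>0$, so $U_1$ decays exponentially. Lemma 4 then gives $U_2^\lambda\le C/r$, uniformly in $\lambda$.

If $V_2$ is constant, then $E(U^\lambda)\to N_1W_1(0)<0$. Otherwise, take a cutoff $\chi$ equal to $1$ near the origin and supported in a disc where $W_2\le-c<0$. Multiply the equation for $U_2^\lambda$ by $\chi^2U_2^\lambda$ and by $U_2^\lambda$, and use $R_0(U)=gD(U)$. This gives

$$
\begin{aligned}
E(U_1^\lambda,\chi U_2^\lambda)={}&\int|\nabla\chi|^2(U_2^\lambda)^2+\frac{a_2}2\int(1-\chi^2)^2(U_2^\lambda)^4\\
&+\int W_1(U_1^\lambda)^2+\int W_2\chi^2(U_2^\lambda)^2 .
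\end{aligned}
$$

The first three terms are bounded. The last tends to $-\infty$ as $\lambda\to\infty$, because $U_2\notin L^2$.

In both cases $g_-^\infty<g_+^\infty$. For $g$ between these values, Theorem 1 applies at all large $N_2$.

*Step 2: a bound independent of $N_2$.* For $u\in B(N_1,\infty)$ and $K>0$, put $v=(|u_2|-K)_+$, which belongs to $H^1$. For any $\delta>0$,

$$
D(u)\le(1+\delta)D(u_1,v)+C_\delta K^2N_1,
$$

$$
\|\nabla v\|^2\le(1+\delta)T_2+C_\delta K^{-2}\int|u_2|^4 .
$$

The second inequality uses $\nabla u_2=w_2\nabla f_2+f_2\nabla w_2$ on the set where $|u_2|>K$.

Choose $K$ so that $C_\delta K^{-2}\le\delta a_2/2$. Then $R_0(u_1,v)\le(1+\delta)R(u)+CN_1$. Since $g_+^\infty D(u_1,v)\le R_0(u_1,v)$, we obtain

$$
g_+^\infty D(u)\le(1+\delta)^2R(u)+C_\delta'.
$$

For $g<g_+^\infty$ and small $\delta$, it follows that $E\ge cR-C$ on $B(N_1,\infty)$.

*Step 3: the core converges.* Any sequence of ground states with $N_2\to\infty$ is minimizing for $e(N_1,\infty)<0$. By Step 2 and Lemma 3, a translated subsequence converges to a positive minimizer. It suffices to prove (19) along such subsequences.

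The identity

$$
\omega_iN_i=gD-T_i-a_i\int u_i^4
$$

shows that $\omega_2\to0$, and that $\omega_1$ tends to the multiplier of the limit. The latter is positive by Lemma 1.

Elliptic estimates bound the sequence in $C^1$, so the convergence in $L^4$ is also uniform. Hence $gu_2^2\le\omega_1/2$ outside a fixed disc, and $u_1\le Ce^{-cr}$ uniformly along the sequence. Lemma 4 therefore applies to the second component. Its $\bar\varphi(1)$ and $T_2$ remain bounded.

*Step 4: counting the atoms.* Put $\ell=\omega_2^{-1/2}$. By (17), the region $|z|>\ell$ contains a bounded number of atoms. By (18), for every $\delta>0$,

$$
N_2=\sqrt{A_2}\int f_2^2\,dz\le C_\delta+(1+\delta)\frac{2\pi\zeta_2}{a_2}\ln\ell .
$$

In particular, $\ln N_2=o(\ln\ell)$. Inequality (10) now gives the opposite bound,

$$
(1-o(1))\ln\ell\le\frac{a_2N_2}{2\pi\zeta_2(1-\delta)} .
$$

Letting $\delta\to0$ yields $\ln\ell/N_2\to a_2/(2\pi\zeta_2)$. Since $\Lambda_2-\mu_2=\ell^{-2}$, this is (19). ∎

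At fixed couplings, a fixed number of atoms of one species can thus bind arbitrarily many atoms of the other, without a trap or periodic boundary conditions. The excess forms a halo around a core that remains localized. The length $\ell$ of this halo grows exponentially with $N_2$.

The rate in (19) does not depend on $g$, $N_1$, $a_1$ or $V_1$. It is fixed by the self-repulsion of the larger component and by the lattice acting on it.

## V. Conclusions

We have proved that a quasi-1D OL of any nonzero depth stabilizes 2D symbiotic solitons with arbitrary atom numbers, whether it acts on both species or on one. The lattice leaves the collapse threshold $g_+$ unchanged and lowers the binding threshold to $g_-<g_+$. Between the two, ground states form an orbitally stable set and can move along the channels at any velocity.

The width of the window is linear in the depth of a shallow lattice, with the coefficient (14). In a deep cosine lattice common to both species, the window approaches the whole interval $\sqrt{a_1a_2}<g<g_+$. It survives unlimited imbalance, where the binding energy of the excess atoms obeys the law (19).

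The classification of ground states leaves the single value $g=g_-$ undecided. Stability is proved for the set of ground states, and uniqueness up to symmetries is not claimed. Metastable states, gap solitons and the Lee-Huang-Yang droplets also studied in Ref. [4] lie outside the scope of these theorems.
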